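# Beyond One Half: Truthful Auctions for Divisible, Indivisible and Mixed Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sato (2026) gave a truthful, Pareto optimal auction for $l$ indivisible and $m$ divisible units under public budgets. It obtains $1/2$ of the optimal liquid welfare. We show that Pareto optimality itself forces the constant $1/2$, and that without it both the constant and the model can be improved.

- In Sato's model we obtain a deterministic guarantee strictly above $1/2$ for every $(l,m)$. For purely divisible or purely indivisible goods it is $3/4$, which is optimal. This closes the gap left by Dobzinski and Paes Leme (2014) and Lu and Xiao (2015).
- With polymatroid restrictions on access to the divisible good, the optimal deterministic guarantee is exactly $1/2$, even for lots of unequal sizes. This answers a question of Sato.
- With separate private values for the two goods, we obtain $2\sqrt3-3\approx0.464$ deterministically and $0.55$ with a universally truthful randomized auction.

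## 1. Models and results

Each buyer $i\in N=\{1,\dots,n\}$ has a public budget $B_i>0$. The *liquid welfare* of an allocation is
$$\mathrm{LW}=\sum_i\min\{\text{value received by }i,\ B_i\},$$
and $\mathrm{OPT}$ is its maximum over feasible allocations.

A deterministic mechanism is *admissible* if it is dominant-strategy incentive compatible (IC), is individually rational (IR), and always charges $0\le p_i\le B_i$. A *randomized admissible* mechanism is a distribution over admissible ones, so these properties hold for every outcome of the coins. A mechanism *guarantees* $r$ if $\mathbb E[\mathrm{LW}]\ge r\cdot\mathrm{OPT}$ at every value profile. The budget cap is applied before the expectation.

A *rank function* is a monotone submodular $h:2^N\to\mathbb R_+$ with $h(\varnothing)=0$. Write
$$P(h)=\{z\ge0: z(S)\le h(S)\ \ \forall S\},\qquad \mathcal B(h)=\{z\in P(h):z(N)=h(N)\}.$$
Below, $g$ is a rank function and $f,f_k$ are integer-valued rank functions. All per-unit values are positive and private. We write $\chi_i$ for a unit vector and put $b/0=\infty$ for $b>0$.

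- **Model S (Sato's model).** The allocations are $y\in P(f)\cap\mathbb Z^N$, where $f(N)=l$, and $z\ge0$ with $z(N)\le m$. Buyer $i$ has value $v_i(y_i+z_i)$.
- **Model R (restricted access, unequal lots).** The total quantities are $x=z+\sum_k s_ky^k$, where $z\in P(g)$, $y^k\in P(f_k)\cap\mathbb Z^N$, and the finitely many lot sizes $s_k>0$ are arbitrary. Buyer $i$ has value $v_ix_i$.
- **Model T (two private values).** The allocations are $y\in P(f)\cap\mathbb Z^N$ and $z\in K$, where $K\subseteq\mathbb R_+^N$ is any nonempty compact convex set. Buyer $i$ has value $v_iy_i+w_iz_i$.

Models R and T both contain Model S.

### Previous results

For one divisible good, Dobzinski and Paes Leme [DP] guaranteed $1/2$ and proved an upper bound of $3/4$, which they attained in a special case. Lu and Xiao [LX] improved the guarantee to $(\sqrt5-1)/2\approx0.618$. To my knowledge this is the best previous bound.

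Under polymatroid constraints, clinching auctions guarantee $1/2$ for divisible goods ([GMP]; see [S, Table 1]) and for indivisible goods [HS]. The upper bound is again $3/4$.

Sato's main theorem [S] gives an admissible, Pareto optimal (PO) mechanism that guarantees $1/2$ in Model S. Sato also shows that no deterministic mechanism beats $(1+m)/2$ when $l=1$ and $0<m<1$. The paper leaves two questions open:

1. How well can liquid welfare be approximated, without PO, when access to the divisible good is restricted?
2. Which guarantees extend to buyer-specific or private ratios $w_i/v_i$?

### New results

**Theorem 1.** In Model S, a deterministic admissible mechanism guarantees $3/4$ if $m=0$. If $m>0$, one guarantees
$$r(l,m)=\frac{3m-2l+\sqrt{4l^2+4lm+9m^2}}{8m}\in\left(\tfrac12,\tfrac34\right].$$
In particular, $r(0,m)=3/4$ and $r(l,l)=(1+\sqrt{17})/8>0.64$.

**Theorem 2.** In Model R, a deterministic admissible mechanism guarantees $1/2$. This is best possible.

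**Theorem 3.** In Model T there are admissible mechanisms that guarantee

- (a) $3/4$ deterministically, if there are no indivisible goods;
- (b) $2\sqrt3-3$ deterministically;
- (c) $11/20$ with randomization.

| Setting | Previous | Here | Upper bound |
|---|---|---|---|
| One divisible good | $0.618$ | $3/4$ | $3/4$ |
| Divisible, polymatroid | $1/2$ | $3/4$ | $3/4$ |
| Indivisible, polymatroid | $1/2$ | $3/4$ | $3/4$ |
| Model S, fixed $l,m>0$ | $1/2$ | $r(l,m)$ | $3/4$ |
| Model R, deterministic | open | $1/2$ | $1/2$ |
| Model T, deterministic | open | $0.464$ | $1/2$ |
| Models S and T, randomized | $1/2$ (S only) | $0.55$ | $3/4$ |

These mechanisms are not Pareto optimal, and this is unavoidable. Proposition 10(c) shows that PO limits the guarantee to $1/2$ for every $l$ and every $m>0$. In Models R and T, deterministic admissible PO mechanisms need not exist at all [S, §5].

### Sources of the ideas

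The clock in Section 3 builds on clinching [A] and deferred acceptance [MS]. Like Sato's auction, it fixes total quantities before decomposing them.

The divisible rule in Section 4 is the market-clearing, or first-price pacing, allocation [DP, C+, AK], whose guarantee is $1/2$. We run it on shrunken budgets. Lu and Xiao [LX] already let buyers spend only part of their budgets at the base price, within a different allocation rule.

Section 5 analyzes one buyer's random threshold at a time, in the style of [DJK].

## 2. Three lemmas

**Lemma 4 (payments).** Fix the other reports. Suppose a buyer's quantity $x(v)\ge0$ is nondecreasing in her report, and that for some $b>0$,
$$u<v\ \text{ and }\ u\,x(v)>b\quad\Longrightarrow\quad x(u)=x(v).\tag{$\star$}$$
Then the payment $p(v)=vx(v)-\int_0^vx(u)\,du$ gives IC and IR, and $0\le p(v)\le b$.

*Proof.* Everything except $p(v)\le b$ is Myerson's lemma [M]. That bound is clear if $vx(v)\le b$. Otherwise $x(u)=x(v)$ on $(b/x(v),v]$, so the integral is at least $vx(v)-b$. ∎

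All our allocation rules use these payments.

For $z\in\mathcal B(h)$ and $j\ne i$, write $j\to i$ if $z+\varepsilon(\chi_i-\chi_j)\in\mathcal B(h)$ for all small $\varepsilon>0$. The next lemma is standard polymatroid theory.

**Lemma 5 (prices).** Let $z\in\mathcal B(h)$ and $c\in\mathbb R_+^N$. Put $\pi_i=\min(\{c_i\}\cup\{c_j:j\to i\})$. Then $\pi\cdot z^*\le\pi\cdot z$ for all $z^*\in P(h)$. If $h$ and $z$ are integral, then $j\to i$ implies $z+\chi_i-\chi_j\in\mathcal B(h)$.

*Proof.* Call $S$ tight if $z(S)=h(S)$. Tight sets are closed under union and intersection, and $N$ is tight. Let $S_i$ be the smallest tight set containing $i$.

Nonnegativity is redundant in the definition of $\mathcal B(h)$, because the other constraints give $z_j\ge h(N)-h(N\setminus j)\ge0$. Hence $j\to i$ exactly when no tight set contains $i$ but not $j$, that is, when $j\in S_i\setminus i$. In the integral case every non-tight set has slack at least $1$, which proves the last claim.

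Thus $\pi_i=\min_{j\in S_i}c_j$. If $j\in S_i$, then $S_j\subseteq S_i$, so $\pi_j\ge\pi_i$. Each level set $U_t=\{i:\pi_i>t\}$ is therefore a union of sets $S_i$, and so is tight. Finally,
$$\pi\cdot z^*=\int_0^\infty z^*(U_t)\,dt\le\int_0^\infty h(U_t)\,dt=\pi\cdot z.\qquad∎$$

**Lemma 6 (one buyer).** Let $v,B,a,\kappa>0$, $0\le c\le v$ and $x,x^*\ge0$. Then
$$\min\{vx^*,B\}-cx^*\le(1-c/v)B.\tag{1}$$
If moreover $c=v$ or $cx\ge aB$, then
$$(1-c/v)B+\kappa cx\le\frac{(1+a\kappa)^2}{4a}\,vx.\tag{2}$$

*Proof.* Put $t=c/v$. Inequality (1) follows from $cx^*\ge t\min\{vx^*,B\}$. Under either extra hypothesis, $(1-t)B\le(1-t)cx/a$. So the left side of (2) is at most $vx\cdot t(1+a\kappa-t)/a$. Now use $t(1+a\kappa-t)\le(1+a\kappa)^2/4$. ∎

We write $\gamma(a)=(1+a)^2/(4a)$ for the constant in (2) when $\kappa=1$.

## 3. A clock on total quantities

Let $X\subseteq\mathbb R_+^N$ be any nonempty compact set, and fix *working budgets* $0<b_i\le B_i$. The clock maintains a set $A$ of active buyers and a nonempty compact set $Y\subseteq X$ on which the coordinates outside $A$ are constant. Initially $A=N$ and $Y=X$. While $A\neq\varnothing$, it performs the following round.

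1. Let $\nu=\min_{i\in A}v_i$. The *price* of the round is the largest $c\in(0,\nu]$ for which
$$Y_c=\{x\in Y: cx_i\le b_i\ \text{ for all } i\in A\}$$
is nonempty. It exists by compactness.
2. **Exit round ($c=\nu$).** Let $j$ be the first active buyer with $v_j=c$. Replace $Y$ by the set of minimizers of $x_j$ over $Y_c$, and remove $j$ from $A$.
3. **Blocked round ($c<\nu$).** For $x\in Y_c$, let $J(x)=\{i\in A:cx_i=b_i\}$. These sets are nonempty, by maximality of $c$. Let $J$ be the one with the lexicographically smallest indicator vector, so $J$ is inclusion-minimal among them. Replace $Y$ by $\{x\in Y_c:J\subseteq J(x)\}$, and remove $J$ from $A$.

After at most $n$ rounds, $Y$ is a single point $x$, which is the output. Let $c_i$ be the price at which $i$ is removed. We have $c_i\le v_i$ and $c_ix_i\le b_i$, with equality in at least one. Hence
$$c_i=\min\{v_i,\ b_i/x_i\}.\tag{3}$$

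Prices never decrease. They strictly increase after a blocked round, because a point with $J(x)=J$ survives and leaves slack for every remaining buyer.

**Lemma 7.** The clock is admissible. Moreover, if $i\ne j$, $\delta>0$ and $x+\delta(\chi_i-\chi_j)\in X$, then
$$c_j\ge\min\Big\{v_i,\ \frac{b_i}{x_i+\delta}\Big\}.\tag{4}$$

*Proof.* **Monotonicity.** Compare reports $u<v$ of buyer $i$. Suppose both runs are in the same state, with $i$ active. If the round under $u$ is blocked, or is the exit of another buyer, then the round under $v$ is identical.

So there are two possibilities. Either $i$ is removed in a common blocked round and gets the same quantity in both runs, or she exits under $u$ from a common state. In the second case she receives the minimum of $x_i$ over $Y_u$. Under $v$, the price of that round is at least $u$, so the output lies in $Y_u$. Thus $x_i(v)\ge x_i(u)$.

**Payments.** Suppose $u<v$ and $u\,x_i(v)>b_i$. By (3), in the run with report $v$, every round up to and including the removal of $i$ has price below $u$. These rounds are unchanged if she reports $u$. So $(\star)$ holds with $b=b_i$, and Lemma 4 applies.

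**Exchanges.** Put $x'=x+\delta(\chi_i-\chi_j)$ and suppose (4) fails. Then $c_i>c_j$ by (3), so $i$ is removed after $j$. Let $(A,Y)$ be the state at the start of the round that removes $j$, and let $c=c_j$.

The set $Y$ consists of the points of $X$ that agree with $x$ outside $A$ and satisfy the caps imposed in earlier rounds. The vector $x'$ agrees with $x$ outside $A$. Only its $i$-th coordinate is larger, and $cx_i'<b_i$. Earlier prices are at most $c$, so $x'\in Y_c$.

In an exit round this contradicts the minimality of $x_j$. In a blocked round, all later prices exceed $c$, so $J(x)=J$. Then $J(x')=J\setminus j$, which contradicts the choice of $J$. ∎

If the exchange is feasible for all small $\delta>0$, then (3) and (4) give $c_j\ge c_i$.

### 3.1 Proof of Theorem 2

Run the clock with $b_i=B_i$ on
$$X=\mathcal B(g)+\sum_ks_k\big(\mathcal B(f_k)\cap\mathbb Z^N\big).$$
Decompose the output as $x=z+\sum_ks_ky^k$ by any fixed rule. By (3), $c\cdot x=\mathrm{LW}$.

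Apply Lemma 5, with the vector $c$, to $z$ and to each $y^k$. For $z$, the relation $j\to i$ implies $c_j\ge c_i$, so the resulting price vector is $c$ itself. For $y^k$, inequality (4) with $\delta=s_k$ shows that the resulting prices $\pi^k$ satisfy
$$\min\Big\{v_i,\frac{B_i}{x_i+s_k}\Big\}\le\pi_i^k\le c_i.\tag{5}$$

Let $x^*=z^*+\sum_ks_ky^{*k}$ be optimal, and put $C_i=c_iz_i^*+\sum_k\pi_i^ks_ky_i^{*k}$. Lemma 5 and (5) give $\sum_iC_i\le c\cdot x=\mathrm{LW}$. We claim that
$$\min\{v_ix_i^*,B_i\}\le\min\{v_ix_i,B_i\}+C_i.\tag{6}$$

This is clear if $v_ix_i\ge B_i$, so assume $v_ix_i<B_i$. Then $c_i=v_i$.

- If $\pi_i^k\ge v_i$ for every $k$ with $y_i^{*k}\ge1$, then $C_i\ge v_ix_i^*$.
- Otherwise some such $k$ has $\pi_i^k<v_i$. By (5), $\pi_i^k(x_i+s_k)\ge B_i$. Hence $C_i\ge\pi_i^ks_k\ge B_i-v_ix_i$.

This proves (6). Summing over buyers gives $\mathrm{OPT}\le2\,\mathrm{LW}$. Optimality is Proposition 10(b). ∎

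### 3.2 Proof of Theorem 1 for $m>0$

The number $r=r(l,m)$ is the positive root of $l(2r-1)=mr(3-4r)$. Comparing the two sides at $1/2$ and $3/4$ shows that $r\in(1/2,3/4]$. Put
$$\alpha=\frac1{4r}\in\Big[\frac13,\frac12\Big),\qquad\kappa=\frac{l+m}{\alpha l+m}.$$
The equation for $r$ is equivalent to
$$1+\alpha\kappa=4\alpha.\tag{7}$$

Run the clock with $b_i=\alpha B_i$ on
$$X=(\mathcal B(f)\cap\mathbb Z^N)+\{z\ge0:z(N)=m\}.$$
Decompose the output as $x=y+z$, and let $\Lambda=\max_ic_i$. A buyer with $z_j>0$ can pass a small amount to anyone, so $c_j=\Lambda$. Hence $c\cdot z=\Lambda m$.

**Step 1: if $j\to i$ for the base $y$, then $c_j\ge\alpha\min\{c_i,B_i\}$.** Move one indivisible unit from $j$ to $i$, and move $1-\delta$ divisible units back.

If $z_i\ge1$, every small $\delta>0$ is feasible, so $c_j\ge c_i$. If $z_i<1$, take $\delta=1-z_i$. Then (4) gives
$$c_j\ge\min\Big\{v_i,\frac{\alpha B_i}{y_i+1}\Big\}.$$
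For $y_i=0$ this is at least $\alpha\min\{c_i,B_i\}$. For $y_i\ge1$ we have $y_i+1\le2x_i$, so it is at least $c_i/2\ge\alpha c_i$.

**Step 2: prices.** Apply Lemma 5 to $y$ with the vector $(\min\{\Lambda,c_j/\alpha\})_j$. By Step 1, the resulting prices satisfy
$$\min\{c_i,B_i\}\le\pi_i\le\min\{\Lambda,c_i/\alpha\}.$$
Let $(y^*,z^*)$ be optimal. For every buyer,
$$\min\{v_i(y_i^*+z_i^*),B_i\}-\pi_iy_i^*-c_iz_i^*\le(1-c_i/v_i)B_i.$$
Indeed, this follows from (1) if $y_i^*=0$ or $\pi_i\ge c_i$. Otherwise $\pi_iy_i^*\ge B_i$, and the left side is nonpositive. Summing, with $I=\pi\cdot y$, gives
$$\mathrm{OPT}\le\sum_i(1-c_i/v_i)B_i+I+\Lambda m.$$

**Step 3: charging.** We have $I\le\Lambda l$ and $\alpha I\le c\cdot y$. Since
$$\kappa(\alpha I+\Lambda m)-(I+\Lambda m)=\frac{(1-\alpha)m(\Lambda l-I)}{\alpha l+m}\ge0,$$
it follows that $I+\Lambda m\le\kappa\,c\cdot x$. Therefore
$$\mathrm{OPT}\le\sum_i\big[(1-c_i/v_i)B_i+\kappa c_ix_i\big].$$

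By (3) and (7), the $i$-th term is at most $(1+\alpha\kappa)B_i=4\alpha B_i$. By (2) with $a=\alpha$, and (7), it is also at most $4\alpha v_ix_i$. Hence $\mathrm{OPT}\le4\alpha\,\mathrm{LW}=\mathrm{LW}/r$. ∎

## 4. Pure markets and two private values

We now work in Model T, with $l=f(N)$. We define one rule for each good. For the analysis, fix an optimal allocation $(y^*,z^*)$.

### 4.1 The divisible rule

For $a>0$, the rule $\mathrm{Div}(a)$ outputs the lexicographically smallest maximizer over $K$ of the concave function
$$F(z)=\sum_i\int_0^{z_i}\min\{w_i,\ aB_i/t\}\,dt.$$
For its output $z$, define
$$\lambda_i=\min\{w_i,aB_i/z_i\},\qquad T_i^z=\min\{w_iz_i^*,B_i\}-\lambda_iz_i^*+\lambda_iz_i.$$

**Lemma 8.** $\mathrm{Div}(a)$ is IC and IR, with payments in $[0,aB_i]$. Moreover,
$$\lambda\cdot z^*\le\lambda\cdot z,\qquad\lambda_iz_i=\min\{w_iz_i,aB_i\},\qquad T_i^z\le\gamma(a)\,w_iz_i.$$

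*Proof.* Let $F_u,F_v$ be the objectives when $i$ reports $u<v$, and let $z^u,z^v$ be the outputs. Then $F_v(z)-F_u(z)=H(z_i)$, where $H$ is nondecreasing and is constant on $[aB_i/u,\infty)$.

Suppose $z_i^u>z_i^v$. Then
$$0\ge F_v(z^u)-F_v(z^v)\ge F_u(z^u)-F_u(z^v)\ge0.$$
So both points maximize both objectives, which contradicts the tie-breaking rule. The rule is therefore monotone.

Next suppose $uz_i^v>aB_i$. Then $F_v-F_u$ is constant near $z^v$. So $z^v$ is a local, hence global, maximizer of $F_u$. Thus $F_u$ is constant on the segment from $z^v$ to $z^u$, and each of its concave summands is affine there. The $i$-th summand is strictly concave near $z_i^v$, so $z_i^u=z_i^v$. This is $(\star)$ with $b=aB_i$.

Finally, $\lambda=\nabla F(z)$, so $\lambda\cdot z^*\le\lambda\cdot z$ is the first-order optimality condition. The formula for $\lambda_iz_i$ is immediate. The bound on $T_i^z$ is Lemma 6. ∎

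### 4.2 The indivisible rule

The rule $\mathrm{Greedy}(a,\theta,\xi)$ has parameters $a>0$, $\theta\ge1$ and $\xi_i\in[2a,1]$. Give each pair $(i,k)\in N\times\{1,\dots,l+1\}$ the weight
$$W_{i,1}=\min\{\theta v_i,\ \xi_iB_i\},\qquad W_{i,k}=\min\Big\{\theta v_i,\ \frac{aB_i}{k-1}\Big\}\quad(k\ge2).$$
Start from $y=0$. Scan the pairs by decreasing weight, breaking ties by increasing $i$ and then increasing $k$. Accept $(i,k)$, and add $\chi_i$ to $y$, if $y+\chi_i\in P(f)$.

The sets of pairs whose count vectors lie in $P(f)$ form a matroid [Sch, Ch. 44], and this is its greedy algorithm. So the output is a maximum-weight basis, and a pair is accepted exactly when the pairs before it do not span it. Each buyer's accepted pairs form an initial segment of her pairs.

Let $\pi$ be the prices of Lemma 5 for the output $y$, with $c_j=W_{j,y_j}$ if $y_j\ge1$ and $c_j=B_j$ if $y_j=0$. Then $\pi\cdot y^*\le\pi\cdot y$. Put
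$$T_i^y=\min\{v_iy_i^*,B_i\}-\pi_iy_i^*+\pi_iy_i.$$

**Lemma 9.** $\mathrm{Greedy}(a,\theta,\xi)$ is IC and IR, with payments in $[0,B_i/\theta]$. Moreover:

- (i) $\pi_iy_i\le\min\{\theta v_iy_i,\xi_iB_i\}$ and $\pi_i(y_i-1)\le aB_i$.
- (ii) If $y_i\ge1$, then $T_i^y\le\max\{\theta,\gamma(a)\}\,v_iy_i$.
- (iii) If $y_i=0$, then $\pi_i\ge\min\{\theta v_i,\xi_iB_i\}$. If also $\xi_i=1$, then $T_i^y\le0$.

*Proof.* We have $y_i\ge k$ exactly when $(i,k)$ is accepted. The set of pairs before $(i,k)$ depends on $v_i$ only through $W_{i,k}$, and it shrinks as that weight grows. This gives monotonicity.

Since $\xi_i\ge2a$, the second entry in the minimum defining $W_{i,k}$ is at most $\xi_iB_i/k$. Suppose $u<v$, $y_i(v)=k$ and $uk>B_i/\theta$. Then $W_{i,k}$ is the same at both reports, so $y_i(u)=k$. This is $(\star)$ with $b=B_i/\theta$.

If $y_i\ge1$, then $\pi_i\le W_{i,y_i}$, which gives (i). For $y_i=0$, (i) is trivial.

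If $j\to i$, then $y_j\ge1$, and replacing $(j,y_j)$ by $(i,y_i+1)$ gives another basis. Maximality of the weight gives $W_{j,y_j}\ge W_{i,y_i+1}$. Also $c_i\ge W_{i,y_i+1}$. Hence $\pi_i\ge W_{i,y_i+1}$. This gives (iii), because $y_i^*$ is an integer.

For (ii), if $\pi_i\ge v_i$, then $T_i^y\le\pi_iy_i\le\theta v_iy_i$. If $\pi_i<v_i$, then $\pi_i\ge W_{i,y_i+1}$ forces $\pi_iy_i\ge aB_i$, and Lemma 6 applies. ∎

### 4.3 The deterministic guarantees

Run Greedy on the reports $v$ and Div on the reports $w$, and add the payments. If one good is absent, omit its rule. When both are present, payments are within budget provided $1/\theta+a\le1$. Utility is then the sum of the utilities in two separate auctions, so the mechanism is admissible, including against joint misreports of $(v_i,w_i)$.

Define
$$L_i=\min\{v_iy_i+w_iz_i,B_i\},$$
$$T_i=\min\{v_iy_i^*+w_iz_i^*,B_i\}+\pi_i(y_i-y_i^*)+\lambda_i(z_i-z_i^*).$$
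Then $\mathrm{LW}=\sum_iL_i$, and
$$\mathrm{OPT}\le\sum_iT_i,\qquad T_i\le T_i^y+T_i^z.\tag{8}$$

Take every $\xi_i=1$. For a buyer with $L_i<B_i$, Lemmas 8 and 9 give
$$T_i\le\max\{\theta,\gamma(a)\}\,L_i.$$
It remains to bound $T_i$ for buyers with $L_i=B_i$.

**Proof of Theorem 3(a).** Run only Div, with $a=1/3$, so that $\gamma(a)=4/3$. We have $T_i\le B_i+\lambda_iz_i\le\frac43B_i$. Hence $\mathrm{OPT}\le\frac43\mathrm{LW}$. ∎

**Proof of Theorem 1 for $m=0$.** Run only Greedy, with $a=1/3$ and $\theta=1$. If $y_i^*=0$, then $T_i=\pi_iy_i\le B_i$. If $y_i^*\ge1$, then $T_i\le B_i+\pi_i(y_i-1)\le\frac43B_i$. Again $\mathrm{OPT}\le\frac43\mathrm{LW}$. ∎

**Proof of Theorem 3(b).** Take $a=2/\sqrt3-1$ and $\theta=5/4$. Then $1/\theta+a<1$ and $\gamma(a)=2+a$. Also $T_i\le B_i+\pi_iy_i+\lambda_iz_i\le(2+a)B_i$. The guarantee is therefore $1/(2+a)=2\sqrt3-3$. ∎

## 5. Randomization: proof of Theorem 3(c)

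Use the mechanism of Section 4.3 with $a=1/5$ and $\theta=5/4$. Put $\rho=20/11$, and note that $\max\{\theta,\gamma(a)\}=9/5<\rho$.

Draw the $\xi_i\in[\frac12,1]$ independently, with
$$\Pr[\xi_i>t]=\frac{1-t}{\rho-t}\qquad(\tfrac12\le t\le1).$$
The remaining mass, $18/29$, is at $1/2$. Every realization is admissible. Using $\ln s\ge2(s-1)/(s+1)$ for $s\ge1$, we get
$$\mathbb E\,\xi_i=1-\tfrac9{11}\ln\tfrac{29}{18}\le1-\tfrac9{11}\cdot\tfrac{22}{47}=\tfrac{29}{47}<\tfrac{34}{55}=\rho-\tfrac65.\tag{9}$$

Fix a buyer $i$ and all $\xi_j$ with $j\ne i$. By (8), it suffices to prove $\mathbb E\,T_i\le\rho\,\mathbb E\,L_i$, where the expectation is over $\xi_i$.

Rescale money so that $B_i=1$, and drop the index $i$. Put $D=wz$ and $e=\lambda z$. The numbers $D$, $e$ and $T^z$ do not depend on $\xi$. By Lemma 8,
$$e=\min\{D,\tfrac15\},\qquad T^z\le\rho D.$$

**Case 1: $D\ge1$.** Here $L=1$ and $T\le1+\xi+\frac15$. Apply (9).

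**Case 2: $D<1$ and $y^*=0$.** Here $T=T^z+\pi y$. Since $L$ equals $vy+D$ or $1$, Lemma 9(i) gives $\rho L-\pi y\ge\min\{\rho D,\rho-\xi\}$. So it suffices to show
$$\mathbb E\min\{\rho D,\rho-\xi\}\ge T^z.\tag{10}$$

If $D\le9/20$, then $\rho D\le\rho-1$. The left side of (10) is then $\rho D\ge T^z$.

If $D>9/20$, then $\lambda/w=1/(5D)$, so (1) gives $T^z\le\frac65-\frac1{5D}\le1$. Separating the atom at $1/2$, the left side of (10) is at least
$$\tfrac{11}{29}(\rho-1)+\tfrac{18}{29}\min\{\rho D,\rho-\tfrac12\}=\tfrac9{29}+\min\big\{\tfrac{360}{319}D,\ \tfrac9{11}\big\}.$$
Now $\frac9{29}+\frac9{11}>1$. Also, by the AM–GM inequality,
$$\tfrac9{29}+\tfrac{360}{319}D+\tfrac1{5D}\ge\tfrac9{29}+2\sqrt{\tfrac{72}{319}}>\tfrac65.$$
So (10) holds whichever term attains the minimum.

**Case 3: $D<1$, $y^*\ge1$, and $T^y\le0$ for every $\xi$ at which $y=0$.** By Lemma 9(ii), $T^y\le\rho vy$ for every $\xi$. If $L<1$, then (8) gives $T\le\rho L$. If $L=1$, then $T\le1+\pi(y-1)+e\le\frac75<\rho L$.

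**Case 4: $D<1$, and some $\xi_0\in[\frac12,1]$ gives $y=0$ and $T^y>0$.** Let $\tau$ be the buyer's price $\pi$ at $\xi_0$. Then $\min\{vy^*,1\}>\tau y^*$, so $\tau<v$. Lemma 9(iii) now gives $\tau\ge\xi_0\ge\frac12$. Consequently
$$y^*=1,\qquad\tfrac12\le\tau<\min\{v,1\}.$$

Three facts hold as $\xi$ varies.

- *Whenever $y=0$, we have $\pi=\tau$.* The greedy output is then the one obtained by deleting all of this buyer's pairs. So neither it nor the vector $c$ that defines $\pi$ depends on $\xi$.
- *Whenever $\xi>\tau$, we have $y\ge1$.* Otherwise Lemma 9(iii) would give $\tau\ge\min\{\theta v,\xi\}>\tau$.
- *We always have $y\le1$.* At $\xi_0$, the pair $(i,1)$ is spanned by other buyers' pairs of weight at least $\frac12$. By symmetry these pairs also span $(i,2)$. They always precede it, since its weight is at most $\frac15$.

Thus $q=\Pr[y=1]\ge(1-\tau)/(\rho-\tau)$, or equivalently
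$$q(\rho-1)\ge(1-q)(1-\tau).\tag{11}$$

Let $Q=\min\{v+wz^*,1\}-\lambda z^*+e$. Then $T=Q$ when $y=1$, and $T=Q-\tau$ when $y=0$. The corresponding values of $\rho L-T$ are
$$\sigma_1=\rho\min\{v+D,1\}-Q,\qquad\sigma_0=\rho D-Q+\tau.$$
We show that $\sigma_1\ge0$ and $(1-\tau)\sigma_1+(\rho-1)\sigma_0\ge0$.

If $v+D\ge1$, use $Q\le1+e$ and $D\ge e$. These give $\sigma_1\ge\rho-1-e\ge0$ and $\sigma_0\ge(\rho-1)e-(1-\tau)$. Since $(\rho-1)^2=81/121>\frac12$,
$$(1-\tau)\sigma_1+(\rho-1)\sigma_0\ge e\big[(\rho-1)^2-(1-\tau)\big]\ge0.$$

If $v+D<1$, use $Q\le v+T^z\le v+\rho D$. This gives $\sigma_1\ge(\rho-1)v\ge0$ and $\sigma_0\ge\tau-v$. Hence
$$(1-\tau)\sigma_1+(\rho-1)\sigma_0\ge(\rho-1)\tau(1-v)\ge0.$$

Together with (11), this yields $\mathbb E[\rho L-T]=q\sigma_1+(1-q)\sigma_0\ge0$.

The four cases are exhaustive. Averaging over the other coins and summing over buyers gives $\mathrm{OPT}\le\frac{20}{11}\,\mathbb E[\mathrm{LW}]$. ∎

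## 6. Upper bounds

As in [S], an outcome is PO if no feasible allocation with payments $p'\le B$, possibly negative, makes every buyer and the seller weakly better off and one of them strictly better off.

Part (a) below is the argument of [DP, HS]. Part (b) pads Sato's example. Part (c) shows that the usual bad example for clinching applies to every PO mechanism.

**Proposition 10.**

- (a) In Model S, no randomized admissible mechanism guarantees more than $3/4$ if $m>0$, or more than $3l/(4l-2)$ if $m=0$.
- (b) Fix $l\ge1$ unit lots and a divisible supply $m>0$. No deterministic admissible mechanism guarantees more than $1/2$ over the markets of Model R with these supplies.
- (c) In Model S, no admissible PO mechanism, and no distribution over such mechanisms, guarantees more than $1/2$ if $m>0$, or more than $l/(2l-1)$ if $m=0$.

*Proof.* IC makes a buyer's expected quantity nondecreasing in her value. In (a) and (c), take two buyers with budgets $1$ and unrestricted items, and put $s=l+m$.

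(a) At values $(M,M)$ with $M$ large, some buyer's expected quantity is at most $s/2$. Lower her value to $1/s$. Then $\mathbb E[\mathrm{LW}]\le3/2$. As $M\to\infty$, $\mathrm{OPT}$ tends to $2$ if $m>0$ and to $2-1/l$ if $m=0$.

(b) Two buyers with budgets $1$ share one item and $\varepsilon$ divisible units. All other supply is available only to a third buyer with budget $\varepsilon$. When the first two both have value $1/\varepsilon$, one of them receives at most $\varepsilon$. Lower her value to $1$. Then $\mathrm{LW}\le1+2\varepsilon$, while $\mathrm{OPT}\ge2$.

(c) Let $v_2=(1-\varepsilon)/s<v_1<1/s$, and suppose $x_1<s$. Give everything to buyer 1 and transfer $v_2x_2$ from her to buyer 2. By IR, her new payment is at most $v_1x_1+v_2x_2<1$. She strictly gains and nobody loses, which contradicts PO.

So $x_1=s$, and by monotonicity this remains true as $v_1\to\infty$. Then $\mathrm{LW}=1$, while $\mathrm{OPT}$ tends to $2-\varepsilon$ if $m>0$ and to $1+(1-\varepsilon)(1-1/l)$ if $m=0$. ∎

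## 7. What remains open

The guarantees are optimal for the class of purely divisible markets, for the class of purely indivisible markets, and for deterministic mechanisms in Model R. Three gaps remain:

- I do not claim that $r(l,m)$ is optimal when $l,m>0$.
- The deterministic optimum in Model T lies in $[2\sqrt3-3,\,1/2]$.
- The randomized optimum in Models S and T lies in $[0.55,\,0.75]$.

The theorems make no claim about running time. The allocations in Sections 4 and 5 need one greedy pass and one concave maximization. The clock has at most $n$ rounds, but each round optimizes over a possibly nonconvex set.
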